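\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,hmargin=2.75cm,vmargin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\eb}[2]{\overline{e(\inner{#1}{#2})}}

\title{Recovering the lattice from an arbitrary\\ independent perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

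\begin{document}
\maketitle

\begin{abstract}
Each point of a Euclidean lattice is displaced by an independent random vector, all with the same unknown law. We show that explicit exponential sums recover the lattice from one realization, with no assumption on the law. The same is true for crystalline sets, and a stationary point process can be recovered from all such perturbations if and only if it has zero entropy. Independence cannot be weakened to finite range dependence.
\end{abstract}

\section{Introduction and the main results}

A \emph{configuration} is a locally finite multiset $X\subset\R^d$, and $X(A)$ denotes the number of its points in $A$. Let $\mu$ be a probability measure on $\R^d$, and let $\xi$ and $\{\xi_p\}_{p\in X}$ be independent random vectors with law $\mu$. We observe
\[
W=W(X,\mu):=\{p+\xi_p \mid p\in X\}.
\]
The points of $W$ carry no labels and are counted with multiplicity. Write $m_d$ for Lebesgue measure, $B_R:=\{|x|\le R\}$, $e(t):=\exp(2\pi i t)$ and $\varphi(\lambda):=\E\,\eb{\xi}{\lambda}$.

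Let first $X=\cL$ be a lattice of density $\rho$, with dual lattice $\cL^*$. Yakir \cite{Y} proved that if $\E|\xi|^{d+\varepsilon}<\infty$ then, almost surely, for all $\lambda\in\R^d$,
\begin{equation}\label{eq:yakir}
\lim_{R\to\infty}\frac{1}{m_d(B_R)}\sum_{w\in W\cap B_R}\eb{w}{\lambda}=\rho\,\varphi(\lambda)\,\mathbf 1_{\cL^*}(\lambda).
\end{equation}
This identifies $\cL$ when $\varphi$ has no zeros on $\cL^*$. But $\varphi$ may well vanish on all of $\cL^*\setminus\{0\}$, and then \eqref{eq:yakir} reveals only the density. We therefore ask: \emph{does one realization of $W$ determine $\cL$ when $\mu$ is arbitrary and unknown?}

The answer is yes. The idea is to split $\lambda$ into many small frequencies, at which $\varphi$ cannot vanish, and to assign them to different points of $W$. Fix a smooth function $\chi:\R^d\to[0,1]$, supported in $B_1$, with $\chi(0)=1$. For $R\ge3$ and $\bl=(\lambda_1,\dots,\lambda_k)\in(\R^d)^k$ put
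\begin{equation}\label{eq:M}
M_R(\bl):=\frac{1}{m_d(B_R)}\sum_{\substack{w_1,\dots,w_k\in W\text{ distinct}\\ w_1\in B_R}}\ \prod_{j=1}^k\chi\Big(\frac{w_j-w_1}{\log R}\Big)\,\eb{w_j}{\lambda_j},
\end{equation}
where ``distinct'' refers to elements of the multiset. For $k=1$ this is the sum in \eqref{eq:yakir}. We write
\[
\lambda_J:=\sum_{j\in J}\lambda_j,\qquad \Sigma\bl:=\lambda_1+\dots+\lambda_k,\qquad c_k:=(-1)^{k-1}(k-1)!,
\]
and say that $\bl$ \emph{avoids} a set $S$ if $\lambda_J\notin S$ for all non-empty $J\subset\{2,\dots,k\}$. There is no condition when $k=1$.

\begin{theorem}\label{thm:lattice}
Let $\cL$ be a lattice of density $\rho$ and let $\mu$ be any probability measure on $\R^d$. Almost surely, for all $k\ge1$ and all $\bl\in(\R^d)^k$ that avoid $\cL^*$,
\begin{equation}\label{eq:main}
\lim_{R\to\infty}M_R(\bl)=\begin{cases}c_k\,\rho\,\varphi(\lambda_1)\cdots\varphi(\lambda_k)&\Sigma\bl\in\cL^*,\\0&\Sigma\bl\notin\cL^*.\end{cases}
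\end{equation}
In particular, almost surely,
\begin{equation}\label{eq:recover}
\cL^*\setminus\{0\}=\Big\{\lambda\ne0\ \Big|\ \limsup_{R\to\infty}\big|M_R(\underbrace{\lambda/k,\dots,\lambda/k}_{k})\big|>0\ \text{ for all large primes }k\Big\}.
\end{equation}
\end{theorem}

\subsubsection*{Remarks on Theorem \ref*{thm:lattice}}
\begin{enumerate}[label=\textbf{\arabic*.}]
\item The case $k=1$ says that \eqref{eq:yakir} holds with no moment condition.

\item The right-hand side of \eqref{eq:recover} is computed from $W$ alone. The limits \eqref{eq:main} also determine $\mu$, up to a translation by a vector of $\cL$; see Theorem \ref{thm:general}.

\item If $\E|\xi|<\infty$ and $\E\xi=0$, then $\varphi(\lambda/k)^k\to1$. So after division by $c_k$, and as $k\to\infty$, every peak returns to the height it had before the perturbation.

\item If the zero set of $\varphi$ is nowhere dense, for instance if $\xi$ is bounded, then $k=2$ is enough to find $\cL^*$. In general no fixed $k$ is enough. Indeed, let $\varphi$ vanish outside $B_\varepsilon$ and let $g$ be the density of $\mu$. If $\cL^*\cap B_{k\varepsilon}=\{0\}$, then Poisson summation gives
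\[
\sum_{n\in\cL}\prod_{j=1}^l g(x_j-n)=\rho\int\prod_{j=1}^l g(x_j-y)\,dy,\qquad l\le k.
\]
By \eqref{eq:mobius} below, the correlation functions of $W$ up to order $k$ are then the same for all such lattices of density $\rho$.
\end{enumerate}

The group structure of $\cL$ is not needed. Call $X$ \emph{translation bounded} if $\sup_xX(x+B_1)<\infty$. Its \emph{spectrum} $S$ is the support of the distributional Fourier transform of $\delta_X:=\sum_{p\in X}\delta_p$. Put
\[
a_R(\lambda):=\frac1{m_d(B_R)}\sum_{p\in X\cap B_R}\eb{p}{\lambda}.
\]
We call $X$ \emph{crystalline} if it is non-empty and translation bounded, $S$ is locally finite, and $\widehat{\delta_X}=\sum_{\lambda\in S}a(\lambda)\delta_\lambda$. In that case $a_R(\lambda)\to a(\lambda)$ for every $\lambda$, where $a=0$ off $S$ \cite[Section 3]{AS1}. Lattices are crystalline, and so are the aperiodic sets of Kurasov and Sarnak \cite{KS}.

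\begin{theorem}\label{thm:general}
Let $X$ be translation bounded with spectrum $S$, and let $\mu$ be arbitrary.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Almost surely, for all $k\ge1$ and all $\bl\in(\R^d)^k$ that avoid $S$,
\[
\lim_{R\to\infty}\Big(M_R(\bl)-c_k\,\varphi(\lambda_1)\cdots\varphi(\lambda_k)\,a_R(\Sigma\bl)\Big)=0.
\]
\item Let $X$ and $X'$ be crystalline. If one configuration $W$ satisfies the conclusion of \textup{(a)} for both $(X,\mu)$ and $(X',\mu')$, then $X'=X-t$ and $\mu'=\mu*\delta_t$ for some $t\in\R^d$.
\end{enumerate}
\end{theorem}

The ambiguity in (b) is unavoidable, since the two pairs produce the same $W$. To remove it, call $\mu$ \emph{centred} if each coordinate of $\xi$ has smallest median $0$. Every law has exactly one centred translate.

How far can recovery go? Moving one point of $X$ replaces the law of a Gaussian perturbation by an equivalent law, so some assumption on $X$ is needed. Among stationary point processes there is a complete answer. Let $X$ be such a process; given $X$, the displacements are independent with law $\mu$. Let $h(X)$ be the Kolmogorov--Sinai entropy of $X$ under translations by $\Z^d$ (the definition is recalled in Section \ref{sec:entropy}).

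\begin{theorem}\label{thm:entropy}
Consider stationary, almost surely non-empty point processes $X$ on $\R^d$ of finite intensity $\rho$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a Borel map $\Phi$, depending only on $d$, such that $\Phi(W)=(X,\mu)$ almost surely whenever $h(X)=0$ and $\mu$ is centred.
\item If $\mu=N(0,\sigma^2I)$ with $\sigma>0$, and $X$ is almost surely a measurable function of $W$, then for every integer $m\ge1$,
\[
h(X)\le\frac{1+\log(1+\rho m^d)}{m^d}+\frac{\rho\,d\,m^2}{24\sigma^2}.
\]
\end{enumerate}
Consequently, $X$ is a measurable function of $W(X,\mu)$ for every $\mu$ if and only if $h(X)=0$.
\end{theorem}

Part (a) covers cut-and-project processes and the processes given by primitive substitutions, such as the Penrose vertices and the Rudin--Shapiro set. The Rudin--Shapiro set has the same diffraction as a fair Bernoulli subset of $\Z$ (see \cite{BG}), which has positive entropy. So recoverability cannot be decided from diffraction.

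Formula \eqref{eq:yakir} persists for mixing displacements under the moment condition, as remarked in \cite{Y}. Recovery, however, can fail under very weak dependence.

\begin{theorem}\label{thm:dependent}
For every $d\ge2$ there are lattices $\cL\ne\cL'$ and stationary fields $\{\xi_n\}_{n\in\cL}$, $\{\xi'_n\}_{n\in\cL'}$, each with finitely many values and a finite range of dependence, such that $\{n+\xi_n\mid n\in\cL\}$ and $\{n+\xi'_n\mid n\in\cL'\}$ have the same law.
\end{theorem}

We turn to earlier work. The diffraction of an independently perturbed set goes back to Hof \cite{Hof}. Petrache and Viera \cite{PV} extended \eqref{eq:yakir} to uniformly discrete sets with singular diffraction, under the same moment condition. Antezana and Scazzola \cite{AS1} extended it to weighted crystalline measures, assuming $\E|\xi|^{\max\{2,d\}}<\infty$. In \cite{AS2} they computed the almost sure diffraction with no moment assumption, which already recovers a lattice from heavy-tailed perturbations if $\varphi$ has no zeros. These results recover nothing at the zeros of $\varphi$. Klatt, Kim and Torquato \cite{KKT} studied laws that erase all non-zero peaks, which they call \emph{cloaking}, and observed that for the uniform law on a cell of $\Z$ the periodicity is visible in the four-point function. Theorem \ref{thm:lattice} shows that no law hides the lattice at all orders.

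The sums \eqref{eq:M} are a form of Brillinger's polyspectra \cite{Br}, and Bj\"orklund \cite{Bj} uses related $k$-point statistics to study hyperuniformity. Recovering a function up to translation from its higher correlations is a classical idea \cite{AK}. Lenz and Moody \cite{LM} use higher correlations to deal with extinct peaks of pure point processes.

Theorem \ref{thm:entropy}(a) belongs to the line started by Furstenberg's filtering theorem \cite{F}, which separates a zero entropy signal from independent additive noise; see also \cite{FPW,BLL,LPP}. There the output is indexed by the same sites as the input. Here the labels are lost, the law is unknown, and the displacements may be non-integrable. Our results are qualitative: we do not estimate the window size needed for recovery.

\subsection{An example}
Let $\cL=\Z^2$ and let $\mu$ be uniform on $[-\frac12,\frac12]^2$. The limit \eqref{eq:yakir} is zero for every $\lambda\neq0$. For $\lambda=(1,0)$ and $k\ge2$, however, the tuple $(\lambda/k,\dots,\lambda/k)$ avoids $\Z^2$, and almost surely
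\[
\frac{M_R(\lambda/k,\dots,\lambda/k)}{c_k}\longrightarrow\Big(\frac k\pi\sin\frac\pi k\Big)^k.
\]
The limit is $4/\pi^2$ for $k=2$, and it tends to $1$ as $k\to\infty$.

\section{Translation bounded sets and their perturbations}\label{sec:prelim}

In this section and the next, $X$ is translation bounded, $R\ge3$ and $T:=\log R$. Constants may depend on $X$, $d$, $k$ and $\chi$, but not on $R$. Covering by unit balls gives $X(x+B_r)\lesssim r^d$ for $r\ge1$, and
\begin{equation}\label{eq:boundary}
X\big(B_R\,\triangle\,(B_R-x)\big)\lesssim R^d\min\Big\{1,\frac{1+|x|}{R}\Big\},\qquad x\in\R^d.
\end{equation}
We control $W$ through the places where points land, which is why no moments are needed. Let
\[
N_R:=1+\max\big\{W(z+B_{2T+d})\mid z\in\Z^d,\ |z|\le2R+d\big\}.
\]
Every ball of radius $2T$ with centre in $B_{2R}$ contains at most $N_R$ points of $W$.

\begin{lemma}\label{lem:counts}
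For every $q\ge1$ we have $\|N_R\|_{L^q}\le C_qT^d$. Almost surely, $N_R\le CT^d$ for all large integers $R$. In particular, $W$ is almost surely locally finite.
\end{lemma}

\begin{proof}
If $A$ is a ball of radius $r\ge1$, then $\E W(A)=\E X(A-\xi)\lesssim r^d$. Since $W(A)$ is a sum of independent indicators, $\E e^{W(A)}\le e^{2\E W(A)}$. The maximum in $N_R$ is over $O(R^d)$ balls, and $R^d\le e^{dT^d}$. Hence $\E e^{N_R}\le e^{C'T^d}$, and $\pr(N_R>C'T^d+s)\le e^{-s}$ for $s\ge0$. This gives the moment bound. Taking $s=2T$ and using the Borel--Cantelli lemma gives the rest.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $\theta\notin S$. For every smooth $F$ supported in $B_1$ and every $x\in\R^d$,
\[
\Big|\sum_{p\in X}F\Big(\frac{p-x}{T}\Big)\eb{p}{\theta}\Big|\le\frac{C_\theta\|F\|_{C^{d+1}}}{T}.
\]
\end{lemma}

\begin{proof}
Take $0<\delta<\operatorname{dist}(\theta,S)$ and a Schwartz function $\kappa$ such that $\widehat\kappa$ is supported in $B_\delta$ and equals $1$ near $0$. Put $F_T:=F(\cdot/T)$. Since $\widehat{\delta_X}$ vanishes near $\theta+B_\delta$,
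\[
\sum_{p\in X}(F_T*\kappa)(p-x)\,\eb{p}{\theta}=0.
\]
The function $\kappa$ has integral $1$, and all its moments of positive order vanish. So Taylor's formula gives
\[
|F_T(y)-(F_T*\kappa)(y)|\lesssim\frac{\|F\|_{C^{d+1}}}{T^{d+1}}\int|\kappa(u)|\,|u|^{d+1}\,\mathbf 1_{\{|y|\le T+|u|\}}\,du.
\]
Now sum over $y=p-x$ and use $X(x+B_{T+|u|})\lesssim T^d(1+|u|)^d$.
\end{proof}

We will also use the following moment form of the Efron--Stein inequality.

\begin{theorema}[{\cite[Theorem 2]{BBLM}}]\label{thm:BBLM}
Let $Z$ be a bounded real function of independent random variables $\eta_1,\dots,\eta_n$, and let $Z^{(i)}$ be obtained by replacing $\eta_i$ with an independent copy. Put $V:=\sum_i\E[(Z-Z^{(i)})^2\mid\eta_1,\dots,\eta_n]$. Then $\|Z-\E Z\|_{L^q}\le C_q\|\sqrt V\|_{L^q}$ for $q\ge2$, where $C_q$ depends only on $q$.
\end{theorema}

\section{Fourier averaging over tuples of points}

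\begin{lemma}\label{lem:mean}
If $\bl$ avoids $S$, then $\E M_R(\bl)-c_k\,\varphi(\lambda_1)\cdots\varphi(\lambda_k)\,a_R(\Sigma\bl)\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $\zeta_1,\dots,\zeta_k$ be independent with law $\mu$, and put
\[
G(y_1,\dots,y_k):=\mathbf 1_{B_R}(y_1)\prod_{j=1}^k\chi\Big(\frac{y_j-y_1}T\Big)\eb{y_j}{\lambda_j}.
\]
Distinct points of $X$ have independent displacements, so
\begin{equation}\label{eq:expect}
m_d(B_R)\,\E M_R(\bl)=\E\sum_{p_1,\dots,p_k\in X\text{ distinct}}G(p_1+\zeta_1,\dots,p_k+\zeta_k).
\end{equation}
Fubini's theorem applies because, for any values of the $\zeta_j$, the sum has $O(R^dT^{d(k-1)})$ non-zero terms, even without the distinctness condition. We remove that condition by M\"obius inversion over the partitions $\pi$ of $\{1,\dots,k\}$ (see \cite{Rota}):
\begin{equation}\label{eq:mobius}
\mathbf 1\{p_1,\dots,p_k\text{ are distinct}\}=\sum_\pi\prod_{J\in\pi}c_{|J|}\,\mathbf 1\{p_i=p_j\text{ for all }i,j\in J\}.
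\end{equation}

Fix the $\zeta_j$, a partition $\pi$ with at least two blocks, and one of the $O(R^d)$ points $p_1$ with $p_1+\zeta_1\in B_R$. The sum over the remaining points factors over the blocks. The block containing $1$ gives a factor of modulus at most $1$. Any other block $J$ gives, up to a unimodular constant,
\[
\sum_{p\in X}F\Big(\frac{p-x}T\Big)\eb{p}{\lambda_J},\qquad F(y):=\prod_{j\in J}\chi\Big(y+\frac{\zeta_j-\zeta_i}T\Big),\quad x:=p_1+\zeta_1-\zeta_i,
\]
where $i$ is any element of $J$. The function $F$ is supported in $B_1$, and its $C^{d+1}$ norm is bounded uniformly in the $\zeta_j$. Since $\lambda_J\notin S$, Lemma \ref{lem:gap} shows that this factor is $O(1/T)$, with a constant depending on $\bl$ but not on $p_1$ or the $\zeta_j$. Hence all such partitions together contribute $O(R^d/T)$ to \eqref{eq:expect}.

The partition with one block contributes
\[
c_k\,\E\bigg[\prod_{j=1}^k\chi\Big(\frac{\zeta_j-\zeta_1}T\Big)\eb{\zeta_j}{\lambda_j}\sum_{p\in X\cap(B_R-\zeta_1)}\eb{p}{\Sigma\bl}\bigg].
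\]
By \eqref{eq:boundary}, the inner sum divided by $m_d(B_R)$ equals $a_R(\Sigma\bl)+O(\min\{1,(1+|\zeta_1|)/R\})$. The numbers $a_R(\Sigma\bl)$ are bounded, and each factor $\chi((\zeta_j-\zeta_1)/T)$ tends to $1$. Bounded convergence finishes the proof.
\end{proof}

\begin{lemma}\label{lem:fluct}
For each $k$, almost surely, $M_R-\E M_R\to0$ uniformly on compact subsets of $(\R^d)^k$.
\end{lemma}

We first deduce Theorems \ref{thm:lattice} and \ref{thm:general}, and then prove Lemma \ref{lem:fluct}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Part (a) follows from Lemmas \ref{lem:mean} and \ref{lem:fluct}. The exceptional event comes from Lemma \ref{lem:fluct} alone, so it does not depend on $\bl$.

In part (b) we use primes for the quantities attached to $(X',\mu')$. For every $\bl$ that avoids $S\cup S'$ we have
\begin{equation}\label{eq:equal}
a(\Sigma\bl)\prod_{j}\varphi(\lambda_j)=a'(\Sigma\bl)\prod_{j}\varphi'(\lambda_j).
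\end{equation}
The avoidance condition excludes only a null set of $(\lambda_2,\dots,\lambda_k)$. Varying $\bl$ with $\Sigma\bl$ fixed and using the continuity of $\varphi$ and $\varphi'$, we see that \eqref{eq:equal} holds for all $\bl$.

Taking $k=1$ gives $a(0)=a'(0)$. This number is positive, since $|a(\lambda)|\le a(0)$ and $\delta_X\ne0$. Thus $\prod_j\varphi(\lambda_j)=\prod_j\varphi'(\lambda_j)$ whenever $\Sigma\bl=0$. The case $k=2$ gives $|\varphi|=|\varphi'|$, so $\psi:=\varphi'/\varphi$ is continuous and unimodular near $0$. The case $k=3$ gives $\psi(\lambda+\lambda')=\psi(\lambda)\psi(\lambda')$ for small $\lambda,\lambda'$. Hence there is $t\in\R^d$ with $\psi(\lambda)=\eb{t}{\lambda}$ near $0$.

Now let $\lambda$ be arbitrary and $k$ large. The $(k+1)$-tuple $(\lambda,-\lambda/k,\dots,-\lambda/k)$ gives $\varphi'(\lambda)=\eb{t}{\lambda}\varphi(\lambda)$, that is, $\mu'=\mu*\delta_t$. The $k$-tuple $(\lambda/k,\dots,\lambda/k)$ in \eqref{eq:equal} gives $a'(\lambda)=e(\inner{t}{\lambda})a(\lambda)$, that is, $X'=X-t$.
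\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
For $X=\cL$ we have $S=\cL^*$ and $a_R\to\rho\mathbf 1_{\cL^*}$ pointwise, so \eqref{eq:main} is a case of Theorem \ref{thm:general}(a). Let $\lambda\ne0$. Only finitely many $s\in(0,1)$ satisfy $s\lambda\in\cL^*$, and each of them has the form $j/k$ for at most one prime $k$. Therefore $(\lambda/k,\dots,\lambda/k)$ avoids $\cL^*$ for all large primes $k$. Also $\varphi(\lambda/k)\ne0$ for large $k$, because $\varphi$ is continuous and $\varphi(0)=1$. So \eqref{eq:recover} follows from \eqref{eq:main}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:fluct}}

\begin{claim}\label{cl:moment}
For $q\ge2$ we have $\|M_R(\bl)-\E M_R(\bl)\|_{L^q}\le C_qR^{-d/2}T^{dk}$, uniformly in $\bl$.
\end{claim}

\begin{proof}
Suppose first that $X$ is finite, and let $Z$ be the real or the imaginary part of $m_d(B_R)M_R(\bl)$. In a tuple that contributes to \eqref{eq:M}, all points lie in $B_{2R}$ and within distance $2T$ of each other. Replacing $\xi_p$ by an independent copy $\xi'_p$ affects only the tuples that contain this point, so
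\[
|Z-Z^{(p)}|\le kN_R^{k-1}\big(\mathbf 1\{p+\xi_p\in B_{2R}\}+\mathbf 1\{p+\xi_p'\in B_{2R}\}\big).
\]
Here $N_R$ refers to the original configuration. It follows that
\[
V\le2k^2N_R^{2k-2}\big(W(B_{2R})+\E W(B_{2R})\big)\lesssim R^dN_R^{2k-1}.
\]
Theorem \ref{thm:BBLM} and Lemma \ref{lem:counts} give the claim, with a constant that depends on $X$ only through $\sup_xX(x+B_1)$. For infinite $X$, exhaust it by finite subsets. The corresponding sums converge almost surely and are dominated by $CN_R^k$, so they converge in $L^q$.
\end{proof}

\begin{claim}\label{cl:interp}
Let $R\ge4$, $R-1\le R'\le R$ and $\|\bl-\bl'\|_\infty\le R^{-2}$. Then $|M_{R'}(\bl')-M_R(\bl)|\lesssim N_R^k/R$.
\end{claim}

\begin{proof}
At most $O(R^dN_R^k)$ tuples contribute to either sum, and at most $O(R^{d-1}N_R^k)$ of them have $w_1\in B_R\setminus B_{R'}$. For each of the others, the exponential factors change by $O(1/R)$ because $|w_j|\le2R$, and the factors $\chi$ change by $O(1/R)$ because $|\log R-\log R'|\lesssim1/R$. Finally, $m_d(B_R)/m_d(B_{R'})=1+O(1/R)$.
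\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fluct}]
For an integer $R$, let $\Gamma_R:=R^{-2}\Z^{dk}\cap[-R,R]^{dk}$. By Claim \ref{cl:moment} and Markov's inequality,
\[
\pr\Big(\max_{\Gamma_R}|M_R-\E M_R|>R^{-1/4}\Big)\le C_qR^{3dk}\big(R^{-1/4}T^{dk}\big)^q,
\]
which is summable for $q=12dk+8$. So, almost surely, the maximum is at most $R^{-1/4}$ for all large integers $R$. By Claim \ref{cl:interp} and Lemma \ref{lem:counts}, passing to real radii and to arbitrary points of a fixed compact set changes both $M_R$ and $\E M_R$ by $O(T^{dk}/R)$.
\end{proof}

\begin{remark}
For $k=1$ the proof also applies to a weighted measure $\sum_pb_p\delta_p$ with $\sum_p|b_p|\delta_p$ translation bounded. Insert the weights in $M_R$ and $a_R$, and give each point the mass $|b_p|$ in all the counts. The weights are bounded, so Lemma \ref{lem:counts} and the two claims are unchanged, and Lemma \ref{lem:gap} is not used. This removes the moment condition from \cite[Theorem 1.2]{AS1}. We do not treat weights for $k\ge2$.
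\end{remark}

\section{Processes of zero entropy}\label{sec:entropy}

Let $\mathcal N$ be the standard Borel space of configurations, let $H$ denote Shannon entropy with natural logarithms, and let $\Lambda_r:=\{0,\dots,r-1\}^d$. For a finite-valued Borel function $\beta$ on $\mathcal N$ put $\beta_z:=\beta(X-z)$ and $\beta_\Lambda:=(\beta_z)_{z\in\Lambda}$. Then
\[
h(X):=\sup_\beta\lim_{r\to\infty}r^{-d}H(\beta_{\Lambda_r}).
\]

Let $\mathcal E$ be the Borel set of pairs $(Y,\mu)$ such that $Y\in\mathcal N$ is non-empty, $\mu$ is centred, and the measure $\delta_Y*\mu$ is locally finite. For such a pair let $Q_{Y,\mu}$ be the law of $W(Y,\mu)$; it is a Borel function of the pair. If $X$ is as in Theorem \ref{thm:entropy}, then $\E[\delta_X*\mu]=\rho\,m_d$. So for centred $\mu$ we have $(X,\mu)\in\mathcal E$ almost surely, and $Q_{X,\mu}$ is the conditional law of $W$ given $X$. We show that this conditional law determines $(X,\mu)$, and that it can be computed from $W$.

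\begin{lemma}\label{lem:inject}
The map $(Y,\mu)\mapsto Q_{Y,\mu}$ is injective on $\mathcal E$.
\end{lemma}

\begin{proof}
Write $\mu_p:=\mu*\delta_p$. For non-negative $f\in C_c(\R^d)$ and small $t>0$,
\[
\log\E\prod_{w\in W(Y,\mu)}(1-tf(w))=\sum_{p\in Y}\log(1-t\mu_p(f))=-\sum_{k\ge1}\frac{t^k}k\sum_{p\in Y}\mu_p(f)^k.
\]
So $Q_{Y,\mu}$ determines $\sum_p\mu_p(f)^k$. By polarization and linearity it determines $\sum_p\mu_p(f_1)\cdots\mu_p(f_k)$ for all real $f_1,\dots,f_k\in C_c(\R^d)$.

The sub-probability measures on $\R^d$ form a compact metrizable space in the vague topology. By the Stone--Weierstrass theorem, the polynomials in the functions $\nu\mapsto\nu(f)$ are dense among the continuous functions on this space. Hence, for each $f_1\ge0$, the finite measure $\sum_p\mu_p(f_1)\delta_{\mu_p}$ on it is determined. Varying $f_1$, we obtain the multiset $\{\mu_p\mid p\in Y\}$. The vector of smallest medians of $\mu_p$ is $p$. This gives $Y$, and then $\mu$.
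\end{proof}

\begin{lemma}\label{lem:filter}
For every Borel set $A\subset\mathcal N$ there is a Borel function $\pi_A:\mathcal N\to[0,1]$ with the following property. For every $\mu$ and every stationary $X$ of finite intensity with $h(X)=0$, almost surely $\pi_A(W)=\pr(W\in A\mid X)$.
\end{lemma}

Lemma \ref{lem:filter} is proved in Section \ref{sec:filter}.

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
(a) Let $\{A_i\}$ be a countable algebra that generates the Borel sets of $\mathcal N$. By Lemma \ref{lem:inject}, the Borel map $\Psi(Y,\mu):=(Q_{Y,\mu}(A_i))_i$ is injective on $\mathcal E$. An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse \cite[Section 15.A]{Ke}. Put $\Phi:=\Psi^{-1}\circ(\pi_{A_i})_i$ where this is defined, and let $\Phi$ be constant elsewhere. By Lemma \ref{lem:filter}, $\Phi(W)=(X,\mu)$ almost surely.

(b) For $z\in\Z^d$, list the points of $X$ in the cube $mz+[-m/2,m/2)^d$ in lexicographic order. Let $K_z$ be their number, and let $Z_z$ be the list of their displaced positions relative to $mz$. The field $(X-mz,Z_z)_z$ is stationary, the $Z_z$ are independent given $X$, and $W$ is a function of $(Z_z)_z$.

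Let $\nu$ be the law of a list whose length is distributed as $K_0$ and whose entries are independent with law $N(0,\sigma^2I)$. The relative entropy of $N(p,\sigma^2I)$ with respect to $N(0,\sigma^2I)$ is $|p|^2/2\sigma^2$. So the expected relative entropy of the conditional law of $Z_0$ given $X$, with respect to $\nu$, equals
\[
H(K_0)+\frac{\rho}{2\sigma^2}\int_{[-m/2,m/2)^d}|p|^2\,dp\ \le\ 1+\log(1+\rho m^d)+\frac{\rho\,d\,m^{d+2}}{24\sigma^2}=:D.
\]
Here we used that the geometric law has the largest entropy among laws on $\Z_{\ge0}$ with a given mean. Mutual information is at most the expected relative entropy with respect to any fixed reference law. Using a product of copies of $\nu$, we get $I(X;Z_\Lambda)\le D|\Lambda|$ for every finite $\Lambda\subset\Z^d$.

Fix $\beta$ and $\varepsilon>0$. By assumption $\beta_{\Lambda_m}$ is a function of $(Z_z)_z$. By martingale convergence there is $s$ with $H(\beta_{\Lambda_m}\mid Z_{\Delta})\le\varepsilon$, where $\Delta:=\{-s,\dots,s\}^d$. By stationarity,
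\[
H(\beta_{\Lambda_{mr}})\le I(X;Z_{\Lambda_r+\Delta})+\sum_{z\in\Lambda_r}H(\beta_{mz+\Lambda_m}\mid Z_{z+\Delta})\le D(r+2s)^d+\varepsilon r^d.
\]
Divide by $(mr)^d$, and let $r\to\infty$ and then $\varepsilon\to0$. This gives $h(X)\le D/m^d$, which is (b).

For the last assertion, suppose $h(X)=0$. Translating $\mu$ only translates $W$, so (a) shows that $X$ is a function of $W$ for every $\mu$. Conversely, if this holds for every $\mu$, let $\sigma\to\infty$ and then $m\to\infty$ in (b).
\end{proof}

\subsection{Proof of Lemma \ref{lem:filter}}\label{sec:filter}

The argument is a form of the classical theory of the Pinsker factor; see \cite{Co,GTW}. We give it in full because we need a formula that does not depend on the laws involved.

Let $U_z=(U_{z,i})_{i\ge1}$, $z\in\Z^d$, be an array of independent vectors with law $\mu$, independent of $X$. Displace the $i$-th point of $X$ in $z+[0,1)^d$, in lexicographic order, by $U_{z,i}$. Then $\Z^d$ acts on $(X,U)$ by measure preserving shifts, and these shifts translate $W$. Let $\prec$ be the lexicographic order on $\Z^d$, and put
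\[
\alpha_z:=\mathbf 1_A(W-z),\qquad\cX:=\sigma(X),\qquad\cF_\ell:=\sigma(\alpha_{\ell z}\mid z\prec0),\quad\ell\ge1.
\]
We use two standard facts. First, if $\mathcal C$ is either trivial or equal to $\cX$, then the chain rule in the order $\prec$, stationarity and martingale convergence give
\begin{equation}\label{eq:chain}
\lim_{r\to\infty}r^{-d}H(\alpha_{\ell\Lambda_r}\mid\mathcal C)=H(\alpha_0\mid\cF_\ell\vee\mathcal C).
\end{equation}
Second, for $\sigma$-algebras $\mathcal G\subset\mathcal G'$, Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
2\,\big\|\E[\alpha_0\mid\mathcal G']-\E[\alpha_0\mid\mathcal G]\big\|_{L^2}^2\le H(\alpha_0\mid\mathcal G)-H(\alpha_0\mid\mathcal G').
\end{equation}

\begin{claim}\label{cl:zero}
If $h(X)=0$, then $\E[\alpha_0\mid\cF_\ell]=\E[\alpha_0\mid\cF_\ell\vee\cX]$ for every $\ell$.
\end{claim}

\begin{proof}
For every finite-valued $\beta$,
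\[
H(\alpha_{\ell\Lambda_r})\le H(\beta_{\ell\Lambda_r})+\sum_{z\in\Lambda_r}H\big(\alpha_{\ell z}\,\big|\,\beta_{\ell z},\ (\alpha_{\ell y})_{y\in\Lambda_r,\,y\prec z}\big).
\]
The first term on the right is at most $H(\beta_{\Lambda_{\ell r}})=o(r^d)$. Dividing by $r^d$ and passing to the limit as in \eqref{eq:chain}, we get $H(\alpha_0\mid\cF_\ell)\le H(\alpha_0\mid\cF_\ell\vee\sigma(\beta_0))$. Let $\sigma(\beta_0)$ increase to $\cX$ and apply \eqref{eq:pinsker}.
\end{proof}

\begin{claim}\label{cl:far}
As $\ell\to\infty$, $\E[\alpha_0\mid\cF_\ell\vee\cX]\to\E[\alpha_0\mid\cX]$ in $L^2$.
\end{claim}

\begin{proof}
Given $\varepsilon>0$, choose a $\{0,1\}$-valued function $\alpha'_0$ of $X$ and finitely many $U_z$ for which $\pr(\alpha_0\ne\alpha_0')$ is so small that both $H(\alpha_0\mid\alpha'_0)$ and $H(\alpha'_0\mid\alpha_0)$ are at most $\varepsilon$. Let $\alpha'_z$ be its shifts. For large $\ell$ the variables $\alpha'_{\ell z}$ are independent given $X$. Therefore
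\[
H(\alpha_{\ell\Lambda_r}\mid\cX)\ge H(\alpha'_{\ell\Lambda_r}\mid\cX)-\varepsilon r^d=r^d\big(H(\alpha_0'\mid\cX)-\varepsilon\big)\ge r^d\big(H(\alpha_0\mid\cX)-2\varepsilon\big).
\]
By \eqref{eq:chain}, $H(\alpha_0\mid\cF_\ell\vee\cX)\ge H(\alpha_0\mid\cX)-2\varepsilon$. Now apply \eqref{eq:pinsker}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:filter}]
The $\sigma$-algebras $\cF_{2^j}$ decrease in $j$, so $\E[\alpha_0\mid\cF_{2^j}]$ converges almost surely. By Claims \ref{cl:zero} and \ref{cl:far}, the limit is $\pr(W\in A\mid X)$.

It remains to compute $\E[\alpha_0\mid\cF_\ell]$ from $W$. Let $P_s:=\{z\prec0\mid\|z\|_\infty\le s\}$, and let $\pi_{\ell,s,r}(W)$ be the average of $\alpha_{\ell y}$ over those $y\in\Lambda_r$ for which
\[
\alpha_{\ell(y+z)}=\alpha_{\ell z}\quad\text{for all }z\in P_s.
\]
(The point $y=0$ always qualifies.) Let $\mathcal I$ be the $\sigma$-algebra of shift invariant events of the array $(\alpha_{\ell z})_z$. By the pointwise ergodic theorem, $\pi_{\ell,s,r}(W)\to\E[\alpha_0\mid\sigma(\alpha_{\ell P_s})\vee\mathcal I]$ almost surely as $r\to\infty$. An event of $\mathcal I$ can be approximated by cylinder events, and these can be shifted into $\{z\prec0\}$. So $\mathcal I\subset\cF_\ell$ up to null sets, and the last conditional expectation tends almost surely to $\E[\alpha_0\mid\cF_\ell]$ as $s\to\infty$. Thus
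\[
\pi_A:=\limsup_{j\to\infty}\,\limsup_{s\to\infty}\,\limsup_{r\to\infty}\,\pi_{2^j,s,r}
\]
has the required property.
\end{proof}

\section{Dependent perturbations}

We construct a random subset of $\Z^2$ whose law is symmetric in the two coordinates, and which is a local rearrangement of $2\Z\times\Z$. The edge variables $u,v$ below form a random configuration of the odd eight-vertex model.

\begin{proof}[Proof of Theorem \ref{thm:dependent}]
It is enough to treat $d=2$, since for $d>2$ we may put independent copies in the planes $\R^2\times\{z\}$, $z\in\Z^{d-2}$. Let $b(i,j)$, $(i,j)\in\Z^2$, be independent fair bits, and let $[x]\in\{0,1\}$ denote the residue of $x$ modulo $2$. Define
\begin{gather*}
u(i,j):=[i+b(i,j)+b(i,j+1)],\qquad v(i,j):=[b(i,j)+b(i+1,j)],\\
\eta(i,j):=\tfrac12\big(1+u(i,j)+v(i,j)-u(i+1,j)-v(i,j+1)\big).
\end{gather*}
The four bits in the last formula have an odd sum, so $\eta(i,j)\in\{0,1\}$. Let $W:=\{\eta=1\}$.

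The variables $b'(i,j):=[b(j,i)+ij]$ are again independent fair bits. They give $u'(i,j)=v(j,i)$ and $v'(i,j)=u(j,i)$, hence $\eta'(i,j)=\eta(j,i)$. So the law of $W$ is invariant under the exchange of the coordinates. It is therefore enough to write $W$ as a perturbation of $\cL:=2\Z\times\Z$ of the required kind. The exchange then does the same for $\cL':=\Z\times2\Z$.

Let $e_1:=(2,0)$ and $e_2:=(0,1)$. For $n=(i,j)\in\cL$, let $K(n):=\eta(i,j)+\eta(i+1,j)$ and $J_1(n):=\mathbf 1\{b(i,j)<b(i,j+1)\}$. Let $J_2(n)\in\{0,1\}$ be the number of descents in the word $b(i,j)\,b(i+1,j)\,b(i+2,j)$. Since $i$ is even,
\begin{align*}
u(i,j)&=2J_1(n)+b(i,j)-b(i,j+1),\\
v(i,j)+v(i+1,j)&=2J_2(n)+b(i+2,j)-b(i,j).
\end{align*}
When we substitute these in $K(n)$, the terms with $b$ cancel, and
\begin{equation}\label{eq:flow}
K(n)=1+J_1(n)+J_2(n)-J_1(n+e_1)-J_2(n+e_2).
\end{equation}
For $l=1,2$, draw an arrow from $n-e_l$ to $n$ whenever $J_l(n)=1$. Call a site \emph{busy} if two arrows leave it. If $n$ is busy, then $J_1(n+e_1)=1$, so $b(i+2,j+1)=1$, and so $J_1(n+e_1+e_2)=0$. Thus the site directly above a busy site is not busy.

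Put one particle at each site of $\cL$ and move the particles in three steps.
\begin{enumerate}[label=(\roman*)]
\item Each particle leaves along the horizontal outgoing arrow of its site, if there is one, and otherwise along the vertical outgoing arrow, if there is one. The arrows left unused are the vertical arrows leaving busy sites, and none of them ends at a busy site.
\item By \eqref{eq:flow} and $K\ge0$, each busy site has an incoming arrow, so it received a particle in step (i). It sends one such particle along its vertical outgoing arrow, choosing the one from the left if there are two.
\item Every arrow has now been used exactly once, so by \eqref{eq:flow} there are $K(n)$ particles at $n$. Place them on the $K(n)$ points of $W$ in $\{n,n+(1,0)\}$, in the lexicographic order of their starting sites.
\end{enumerate}
This is a bijection $n\mapsto n+\xi_n$ from $\cL$ onto $W$. The vector $\xi_n$ takes finitely many values, and it is a fixed function of the bits in a bounded neighbourhood of $n$. Hence $\{\xi_n\}_{n\in\cL}$ is stationary and has a finite range of dependence.
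\end{proof}

\end{document}
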